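# Smooth prolongation of formal coisotropic deformations in codimension two

Claude

*Autonomous unpublished manuscript*

## Abstract

The $L_\infty[1]$-algebra of a coisotropic submanifold governs its formal deformations, but does not say whether they are realized by actual submanifolds. We prove a realization theorem for coisotropic submanifolds $\Sigma\times B$, where the characteristic leaf $\Sigma$ is a closed oriented surface of genus at least two and the reduced space $B$ is any closed contact or symplectic manifold. Every formal deformation which keeps no leaf closed to first order is the Taylor series of a smooth deformation. For such first order terms, the Kuranishi class is therefore the only obstruction to smooth prolongation. For arbitrary first order terms, it is the only obstruction after a finite covering of $\Sigma$. The same proof gives a smooth Goldman–Millson theorem for actions of surface groups on closed manifolds.

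## Introduction

This paper is about the passage from formal to smooth deformations of a coisotropic submanifold.

The formal theory is well established. Oh–Park [OP] attached an $L_\infty[1]$-algebra to a coisotropic submanifold of a symplectic manifold. The construction was extended to Poisson manifolds by Cattaneo–Felder [CF], and to Jacobi manifolds by Lê–Oh–Tortorella–Vitagliano [LOTV]; see Tortorella's thesis [T1]. The examples of Zambon [Z] and of [T1, Chapter 4] show that the Kuranishi map gives genuine obstructions, already in codimension two.

Much less is known when the obstructions vanish. Small coisotropic sections are the solutions of the Maurer–Cartan equation [SZ, T1], but one still has to solve this equation. The deformation complex is elliptic only along the leaves, so each step of the formal recursion loses a transverse derivative. The smooth existence results known to us concern settings such as Lagrangian and Legendrian submanifolds, hypersurfaces, deformations which keep the leaves compact [R, T2], and Lagrangian submanifolds of log-symplectic manifolds [GZ].

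We study $S=\Sigma\times B$, the higher genus version of Zambon's example and of the first example in [T1]. Both its infinitesimal moduli space and its obstruction space are infinite dimensional. Our first main result (Theorem 2.2) realizes every formal deformation of $S$ whose linear term keeps no leaf closed. No analyticity, Diophantine or irreducibility condition is imposed. Our second main result (Theorem 2.4) puts no condition on the linear term: its Kuranishi class vanishes exactly when it can be smoothly prolonged on a finite covering.

Coisotropic sections near $S$ are flat connections on $\Sigma$ with values in the Jacobi algebra of $B$. For a finite dimensional Lie algebra, the sufficiency of the quadratic obstruction is a theorem of Goldman and Goldman–Millson [GM]. Their formal argument applies here, but their convergence argument has no counterpart. The closest result we know for diffeomorphism groups is [CCGS, Theorem C], which realizes faithful representations of surface groups in formal diffeomorphisms of one variable by smooth germs.

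The proof starts from a family of connections whose curvature vanishes to infinite order in the parameter. Following Thurston [Th], one can get rid of small curvature by writing it as a product of commutators and adding handles to the surface; see [HRT, E] for smooth perfectness. Here the surface is fixed. The new point is that, once the leaves open up, they contain handles which close up to arbitrarily high order. On these handles we insert a very small holonomy, whose high powers lower all transverse frequencies. This makes the linearized equation solvable, and a Nash–Moser iteration removes the curvature. The lowering of frequencies is borrowed from the theory of transfer operators; compare [DD].

We do not settle the problem for all coisotropic submanifolds. Non-trivial surface bundles and leaves of higher dimension are not treated, and we do not know whether the hypothesis of Theorem 2.2 can be removed.

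Section 1 fixes the setting and Section 2 states the results. Section 3 introduces absorbing families of connections and shows that their curvature can be removed. Section 4 constructs such families, and Section 5 concludes the proofs. The analytic lemmas are proved in the appendix.

## 1. Preliminaries

In this section we describe coisotropic sections as flat connections, and recall what we need about their formal theory and their holonomy.

### 1.1. The setting

Let $\Sigma$ be a closed connected oriented surface of genus $g\ge2$. Fix loops $a_1,\dots,a_{2g}$ generating $\pi=\pi_1(\Sigma,o)$. Let $B$ be a closed connected manifold of dimension $n\ge1$. We treat three cases at once.

- **(C)** $B$ has a contact structure $C=\ker\theta$, with $\theta:TB\to L=TB/C$. The Lie algebra is $\mathfrak g=\Gamma(L)$, and $X_u$ is the contact vector field with $\theta(X_u)=u$.
- **(S)** $B$ has a symplectic form $\omega$. The Lie algebra is $\mathfrak g=C^\infty(B)$, and $\iota_{X_u}\omega=du$.
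- **(V)** $B$ has no further structure. The Lie algebra is $\mathfrak g=\mathfrak X(B)$, and $X_u=u$.

In each case $[u,v]$ is the Lie derivative of $v$ along $X_u$, and structure preserving maps $\phi$ act on $\mathfrak g$ by push-forward $\phi_*$.

Put $\Omega^\bullet=\Omega^\bullet(\Sigma;\mathfrak g)$. For a *connection* $A\in\Omega^1$, write
$$F(A)=dA+\tfrac12[A,A],\qquad d_A=d+[A,-].$$
In case (S), let $\Omega^2_0\subset\Omega^2$ consist of the forms with zero integral over $\Sigma\times B$. In the other cases put $\Omega^2_0=\Omega^2$. Then $F(A)$ and $d_A\Omega^1$ lie in $\Omega^2_0$.

In cases (C) and (S), $S=\Sigma\times B$ is coisotropic as the zero section of
$$(T^*\Sigma\otimes L,\ \theta-p_i\,dq^i),\qquad\text{respectively}\qquad (T^*\Sigma\times B,\ \omega+dp_i\wedge dq^i).$$
By the normal form theorems of Loose and Gotay (see [T1, Chapter 4]), every coisotropic embedding of $S$ inducing the same pre-contact or pre-symplectic structure is locally equivalent to this one.

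**Proposition 1.1.** *The graph of $A\in\Omega^1$ is coisotropic if and only if $F(A)=0$.*

*Proof.* Write $A=A_i\,dq^i$ and $V_i=\partial_{q^i}+X_{A_i}$. In case (C) the graph carries the hyperplane field $\langle V_1,V_2\rangle\oplus C$. For its curvature form, $C$ is non-degenerate and orthogonal to the $V_i$, while $V_1$ and $V_2$ pair to $F(A)(\partial_{q^1},\partial_{q^2})$. So the kernel has rank two exactly when $F(A)=0$. In case (S) the same statements hold for $\omega+dA_i\wedge dq^i$, with $TB$ in place of $C$. ∎

Up to signs and décalage, $(\Omega^\bullet,d,[-,-])$ is the $L_\infty[1]$-algebra of $S$. In case (V), flat connections are the foliations of $\Sigma\times B$ transverse to the factor $B$.

### 1.2. Formal deformations

An *infinitesimal deformation* is a closed $\alpha\in\Omega^1$. Its *Kuranishi class* is
$$\operatorname{Kr}(\alpha)=\int_\Sigma[\alpha,\alpha]\in\mathfrak g\simeq H^2(\Omega^\bullet,d).$$
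A *formal deformation* is a series $\hat A=\sum_{k\ge1}t^k\alpha_k$ with $F(\hat A)=0$. A *smooth deformation* is a smooth family $A_t$ of flat connections with $A_0=0$.

**Proposition 1.2** (cf. [GM]). *On any closed connected oriented surface, an infinitesimal deformation $\alpha$ is the linear term of a formal deformation if and only if $\operatorname{Kr}(\alpha)=0$.*

*Proof.* The equations are $d\alpha_k=-\frac12\sum_{i+j=k}[\alpha_i,\alpha_j]$. The case $k=2$ gives necessity.

Conversely, write $\alpha=\alpha_1+df$ with $\alpha_1$ harmonic, and look for $\alpha_k={*df_k}$, $k\ge2$. It suffices that each right hand side have zero integral. For $k=2$ this is the hypothesis. For $k\ge3$ each term pairs a coexact form with a coclosed one, so its integral vanishes by Stokes' theorem. Finally, the time-one map of the gauge flow $\partial_\sigma A=d_A(tf)$ preserves flatness and adds $df$ to the linear term. ∎

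### 1.3. Holonomy

For a path $c$ in $\Sigma$, let $T_A(c)$ be the time-one flow of $X_{A(\dot c)}$. Then $T_A(c)_*$ is parallel transport for $d_A$. We compose paths from right to left, so that $T_A$ is multiplicative. By a *word* we mean a concatenation of the loops $a_i^{\pm1}$. The variation of $T_A(c)$ under a homotopy with fixed ends is an integral of transported curvature.

Let $A_t$ be a smooth family whose Taylor series is a formal deformation $\hat A$. Then homotopic paths have the same transport modulo $O(t^\infty)$, and
$$T_{A_t}(c)=\mathrm{id}+tX_{\int_c\alpha_1}+O(t^2).\tag{1.1}$$
Let $\pi_N\subset\pi$ consist of the elements having a non-zero power in the $N$-th term of the lower central series. The group $\pi/\pi_N$ is torsion-free and nilpotent. The commutator of $\mathrm{id}+O(t^i)$ and $\mathrm{id}+O(t^j)$ is $\mathrm{id}+O(t^{i+j})$, and non-zero powers preserve the order of tangency to the identity. Hence
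$$T_{A_t}(c)=\mathrm{id}+O(t^N)\qquad\text{whenever }[c]\in\pi_N.\tag{1.2}$$
These estimates hold with all derivatives, uniformly over compact smooth families of paths.

## 2. From formal to smooth deformations: the statements

**Definition 2.1.** An infinitesimal deformation $\alpha$ is *leaf-opening* if the vector fields $Y_i=X_{\int_{a_i}\alpha}$, $1\le i\le 2g$, have no common zero.

By (1.1), this says that no leaf $\Sigma\times\{x\}$ stays closed to first order. It is an open condition.

**Theorem 2.2.** *In each of the cases (C), (S), (V), every formal deformation with leaf-opening linear term is the Taylor series of a smooth deformation $A_t$. One can choose $A_t$ so that $d_{A_t}\Omega^1=\Omega^2_0$ for all small $t\ne0$.*

Thus the obstruction space, which is $\mathfrak g$ at $t=0$, becomes zero in cases (C) and (V), and $\mathbb R$ in case (S).

**Corollary 2.3.** *A leaf-opening infinitesimal coisotropic deformation of $\Sigma\times B$ is tangent to a smooth family of coisotropic submanifolds if and only if its Kuranishi class vanishes.*

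**Theorem 2.4.** *There is an integer $d_0$, depending only on $B$ and its structure, with the following property. Let $\Sigma'\to\Sigma$ be a connected covering of finite degree at least $d_0$, and let $\alpha$ be any infinitesimal deformation. Then $\operatorname{Kr}(\alpha)=0$ if and only if the pull-back of $\alpha$ to $\Sigma'$ is tangent to a smooth deformation.*

**Corollary 2.5.** *Suppose that $a_1,\dots,a_{2g}$ are standard generators, with $a_i$ and $a_{g+i}$ forming the $i$-th handle. Let $u_1,\dots,u_{2g}\in\mathfrak g$ be such that the $X_{u_i}$ have no common zero and*
$$\sum_{i=1}^g[u_i,u_{g+i}]=0 .$$
*Then there is a smooth family of actions $\rho_t$ of $\pi$ on $B$ with $\rho_t(a_i)=\mathrm{id}+tX_{u_i}+O(t^2)$. The actions are by contactomorphisms in case (C), and by Hamiltonian diffeomorphisms in case (S).*

The proofs are in Section 5, after the necessary tools.

## 3. Absorbing families

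In this section we isolate a property of the holonomy of a family of connections which allows very small curvature to be removed. Throughout, $\|\cdot\|_k$ is the $C^k$ norm in all variables, parameters included.

### 3.1. The local model

Give $\mathbb R^n$ its standard structure of type (C), (S) or (V). Regard it as the Heisenberg group in case (C), and as the additive group otherwise. Left translations are affine and preserve the structure. Let $\delta_s$ be the dilation $(x,y,z)\mapsto(sx,sy,s^2z)$ in case (C), and multiplication by $s$ otherwise.

Fix a cocompact lattice $\mathcal L$ in this group. Fix an open ball $U$ about $0$ such that the $\mathcal L$-translates of $\frac12U$ cover $\mathbb R^n$. Let $\mathfrak g_U$ be the space of sections supported in $\overline U$, required to have zero integral in case (S).

**Lemma 3.1.** *There are a ball $U'\supset2\overline U$ about $0$, sections $Z_1,\dots,Z_m$ compactly supported in $U'$, an integer $r_0$ and $\varepsilon_0>0$ with the following property.*

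*Let $\phi_i:\overline{U'}\to\mathbb R^n$ be structure preserving embeddings, depending smoothly on $p\in[0,1]^3$, with $\|\phi_i-\exp X_{Z_i}\|_{r_0}\le\varepsilon_0$. Then, for every smooth family $u(p)\in\mathfrak g_U$, the equation*
$$u=\sum_{i=1}^m(1-\phi_{i*})u_i$$
*has a smooth solution supported in $2\overline U$. For each $p$, the $u_i(p)$ depend linearly on $u(p)$, and*
$$\|u_i\|_k\le C_k\big(\|u\|_{k+r_0}+\|\phi\|_{k+r_0}\|u\|_{r_0}\big)\qquad\text{for all }k.$$

The proof is in Section A.2.

A *chart* will be an embedding $\psi:2\overline{U'}\to B$ which preserves the structure, up to a constant factor in case (S). We normalize $\psi_*$ so that $X_{\psi_*u}=\psi_*X_u$.

### 3.2. The linearized equation

Put $t_\nu=\nu^{-1/5}$ and $I_\nu=[t_{\nu+1},t_{\nu-1}]$. The length of $I_\nu$ is comparable to $t_\nu^6$. Norms of families parametrized by $I_\nu$ are taken after identifying $I_\nu$ affinely with $[0,1]$.

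Let $\Lambda=\Lambda_\nu\ge1/t_\nu$ be integers. A sequence of objects indexed by $\nu$ is *moderate* if each $C^k$ norm is $O(\Lambda^\epsilon)$ for every $\epsilon>0$. It is *negligible* if each $C^k$ norm is $O(\Lambda^{-M})$ for every $M$.

**Definition 3.2.** A smooth family of connections $A_t$, defined for small $t>0$, is *absorbing* if the following holds for some choice of $(\Lambda_\nu)$. On $I_\nu$ one has $\|A\|_k=O(t_\nu)$ for all $k$, and $F(A)$ is negligible. Moreover, for large $\nu$ there are a partition of unity $\{\chi_\beta\}$ of $B$, charts $\psi_\beta$, and words $w_\beta,d_{\beta,1},\dots,d_{\beta,m}$ such that, uniformly in $\beta$:

1. the number of indices, $\chi_\beta$, $\psi_\beta$ and $\psi_\beta^{-1}$ are moderate, and all the words have length $O(1/t_\nu)$;
2. $T_A(w_\beta)$ maps $\operatorname{supp}\chi_\beta$ into $\psi_\beta(\frac34U)$ for all $t\in I_\nu$;
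3. $\psi_\beta^{-1}T_A(d_{\beta,i})\psi_\beta-\exp(\Lambda^{-1}X_{Z_i})$ is negligible on $I_\nu\times\frac32\overline{U'}$.

**Proposition 3.3.** *Let $A$ be absorbing. There are integers $a,r\ge1$ and constants $C_k$ such that the following holds for large $\nu$. For every smooth family $b:I_\nu\to\Omega^1$ with $\|b\|_r\le\Lambda^{-a}$, the operator $d_{A+b}:\Omega^1\to\Omega^2_0$ has a linear right inverse $R(b)$. It acts separately for each $t$, preserves smoothness in $t$, and satisfies*
$$\|R(b)\gamma\|_k\le C_k\Lambda^a\big(\|\gamma\|_{k+r}+\|b\|_{k+r}\|\gamma\|_r\big).\tag{3.1}$$

*Proof.* Call an operator *tame* if it satisfies (3.1) for some $a,r$. Compositions of a bounded number of tame operators are tame. So are sums of $\Lambda^{O(1)}$ uniformly tame operators. Put $A'=A+b$.

*Step 1: reduction to the holonomy.* In case (S), the mean of $\gamma$ over $B$ is a real $2$-form on $\Sigma$ with zero integral. It is therefore exact, and $d_{A'}=d$ on real forms. So we may assume that all values of $\gamma$ have zero mean.

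Let $f_\sigma$ be an isotopy of $\Sigma$ generated by $V_\sigma$. Let $f^\sharp_\sigma\gamma$ be the push-forward of $\gamma$, with its values transported along the trajectories by $A'$. Since $\gamma$ has top degree, Cartan's formula gives
$$\gamma-f_1^\sharp\gamma=d_{A'}\int_0^1\iota_{V_\sigma}f_\sigma^\sharp\gamma\,d\sigma.\tag{3.2}$$
For a fixed isotopy, both $f^\sharp_1$ and the integral are tame.

Using a partition of unity on $\Sigma$ and (3.2), we reduce to $\gamma$ supported in the interior of a small square $D$ centred at $o$. Write $\gamma=T_{A'}(\ell_y)_*v(y)\,d^2y$, where $\ell_y$ is the segment from $o$ to $y\in D$.

For each $i$, choose an isotopy which drags $o$ along $a_i$ and satisfies $f_1|_D=\mathrm{id}$. Then $f_1^\sharp$ acts on $v(y)$ by $\rho(a_i)_*$. Here $\rho(a_i)$ is the $A'$-holonomy of a loop which depends smoothly on $y$ and is homotopic to $a_i$. Extend $\rho$ multiplicatively to words. By (3.2), it suffices to solve
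$$v=\sum_{i=1}^{2g}(1-\rho(a_i)_*)v_i\tag{3.3}$$
tamely, by linear operators acting separately for each $(t,y)\in I_\nu\times D$.

*Step 2: estimates for words.* Assume $\|b\|_{r_0+3}\le\Lambda^{-4}$. Each letter satisfies
$$\|\rho(a_i)^{\pm1}-\mathrm{id}\|_k\le C_k(t_\nu+\|b\|_{k+1}).$$
Since $F(A)$ is negligible, Lemma A.1 gives, for words $w$ of length $O(1/t_\nu)$,
$$\|\rho(w)^{\pm1}\|_k\le C_k(1+\Lambda\|b\|_{k+1}),\qquad \|\rho(w)-T_A(w)\|_{r_0+1}=O(\Lambda^{-3}).\tag{3.4}$$
In the group ring we have
$$1-g_l\cdots g_1=\sum_j(1-g_j)g_{j-1}\cdots g_1,\qquad 1-g^{-1}=-(1-g)g^{-1}.$$
Hence, for such $w$, any expression $(1-\rho(w)_*)u$ can be tamely put in the form (3.3).

*Step 3: moving to the charts.* Write $v=\sum v_\beta$ with $v_\beta$ supported in $\operatorname{supp}\chi_\beta$. In cases (C) and (V) take $v_\beta=\chi_\beta v$. In case (S) take $v_\beta=\operatorname{div}(\chi_\beta\nabla\Delta^{-1}v)$, for a metric inducing the Liouville volume, so that each $v_\beta$ has zero mean. Then
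$$v_\beta=(1-\rho(w_\beta)_*)v_\beta+\rho(w_\beta)_*v_\beta .$$
The first term is handled by Step 2. By (2) and (3.4), the second equals $\psi_{\beta*}u$ with $u\in\mathfrak g_U$.

*Step 4: solving in a chart.* Put $g_i=\psi_\beta^{-1}\rho(d_{\beta,i})\psi_\beta$. By (3) and (3.4), $g_i$ is within $\Lambda^{-2}$ of $\exp(\Lambda^{-1}X_{Z_i})$ in $C^{r_0+1}$. By Lemma A.1, the iterates $g_i^l$, $l\le\Lambda$, are defined on $\overline{U'}$ and are within $O(\Lambda^{-1})$ of $\exp(l\Lambda^{-1}X_{Z_i})$ in $C^{r_0}$. They and their inverses have $C^k$ norm at most $C_k\Lambda^3(1+\|b\|_{k+1})$.

Lemma 3.1 therefore applies to $\phi_i=g_i^\Lambda$ and gives
$$u=\sum_i(1-g^\Lambda_{i*})u_i=\sum_i(1-g_{i*})\sum_{l=0}^{\Lambda-1}g^l_{i*}u_i .$$
Push this identity forward by $\psi_\beta$, and apply Step 2 to the words $d_{\beta,i}$. All operators used are tame, uniformly in $\beta$. Summing over $\beta$ solves (3.3). ∎

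### 3.3. Removing the curvature

**Proposition 3.4.** *Let $A$ be absorbing. There is a smooth family $b_t$, vanishing to infinite order at $t=0$, such that for small $t>0$*
$$F(A_t+b_t)=0,\qquad d_{A_t+b_t}\Omega^1=\Omega^2_0 .$$

*Proof.* Fix $\zeta\in C_c^\infty(0,1)$ equal to $1$ on $[\frac14,\frac34]$, and regard it as a function on each $I_\nu$. For large even $\nu$, Proposition 3.3 and Lemma A.2 give a negligible solution $b^\nu$ of
$$d_Ab^\nu+\tfrac12[b^\nu,b^\nu]=-\zeta F(A),$$
vanishing to infinite order at the ends of $I_\nu$. Let $b'$ be the sum of these solutions, extended by zero.

The curvature of $A+b'$ is negligible. It vanishes near the points $t_\nu$ with $\nu$ even, which are the ends of the odd intervals. On the odd intervals, $b\mapsto R(b'+b)$ satisfies (3.1) with a larger $a$. So Lemma A.2 gives a negligible $b''$ with $F(A+b'+b'')=0$ on all large odd intervals, and these cover an interval $(0,t_*]$.

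Since $|I_\nu|^{-1}=O(\Lambda^6)$ and $\Lambda\ge1/t_\nu$, the sum $b=b'+b''$ vanishes to infinite order at $t=0$. The last assertion is Proposition 3.3. ∎

## 4. Almost closed handles

In this section we turn a smooth realization of a leaf-opening formal deformation into an absorbing family, without changing its Taylor series.

### 4.1. Two topological lemmas

**Lemma 4.1.** *Let $\lambda:\pi\to\mathbb R$ be a non-zero homomorphism, and let $\hat\Sigma$ be the covering corresponding to $\ker\lambda$. For all $N$ and $q$, there is a compact subsurface of $\hat\Sigma$, of genus $q$ and with one boundary circle, all of whose loops project into $\pi_N$.*

*Proof.* The deck group is $\mathbb Z^k$ with $k\ge1$. Take a regular neighbourhood of the union of the translates of a fundamental polygon over a cube of side $R$. It has Euler characteristic $(2-2g)R^k+O(R^{k-1})$, and $O(R^{k-1})$ boundary circles. Since $g\ge2$, its genus tends to infinity. So $\hat\Sigma$ contains subsurfaces $Y$ with one boundary circle and arbitrarily large genus.

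A non-zero class in $H^1(Y;\mathbb Z)$ is a multiple of the dual of a non-separating simple closed curve. Hence it vanishes on a subsurface with one boundary circle and genus one less.

If the image of $\pi_1Y$ in the torsion-free nilpotent group $\pi/\pi_N$ is non-trivial, it maps onto $\mathbb Z$. Passing to the subsurface just described lowers the Hirsch length of the image. After a number of steps bounded in terms of $N$ and $g$, the image is trivial. ∎

Consequently, given a lift $\hat o$ of $o$, the surface $\hat\Sigma$ contains disjoint annuli $\mathcal A_j\simeq(\mathbb R/\mathbb Z)\times[0,1]$ and loops $d_j$ based at $\hat o$, for $1\le j\le q$, with two properties:

- $d_j$ meets the union of the annuli only in the segment $\{0\}\times[0,1]\subset\mathcal A_j$, which it runs through once, in the positive direction;
- $d_j$ and the core of $\mathcal A_j$ project into $\pi_N$.

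**Lemma 4.2.** *Suppose that $Y_1,\dots,Y_{2g}$ have no common zero. There is $h\in C^\infty(B)$ such that every point of $B$ can be carried, by the flow of some $Y_i$, into the open set*
$$O=\{x: Y_ih(x)\ne0\text{ for some }i\}.$$

*Proof.* Where $Y_i\ne0$, the equations $Y_ih=\dots=Y_i^{n+1}h=0$ define a submanifold of codimension $n+1$ in the jet space. By Thom's transversality theorem, the jet of a generic $h$ avoids these submanifolds. Then $Y_ih$ does not vanish identically on any non-constant trajectory of $Y_i$. ∎

### 4.2. The construction

**Proposition 4.3.** *Let $A^0_t$ be a smooth family whose Taylor series is a formal deformation with leaf-opening linear term $\alpha_1$. Then there is a family $\xi_t$, vanishing to infinite order at $t=0$, such that $A^0+\xi$ is absorbing.*

*Proof.* Write $T$ for transport by $A^0_t$. Colour $\mathcal L$ with finitely many colours, so that translates of $2\overline{U'}$ of the same colour are disjoint. Let $q$ be the number of pairs $j=(i,\text{colour})$ with $1\le i\le m$.

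Take $h$ and $O$ from Lemma 4.2. By (1.1), $T(a_i)^{\lfloor\sigma/t\rfloor}$ converges uniformly to $\exp(\sigma Y_i)$ as $t\to0$. By compactness, there is a compact set $O_0\subset O$ such that, for small $t$, every point is carried into $O_0$ by the transport along a word of length $O(1/t)$.

In Steps 1–3, an integer $N$ is fixed, $\nu$ is large in terms of $N$, and $t\in[t_{\nu+2},t_{\nu-2}]$.

*Step 1: data near a point $x\in O_0$.* The real $1$-form $dh_x(X_{\alpha_1})$ on $\Sigma$ is closed, and its period homomorphism $\lambda$ is non-zero. Let $f$ be its primitive on the corresponding covering $\hat\Sigma$, with $f(\hat o)=0$. Choose $\mathcal A_j$ and $d_j$ as in Section 4.1, and let $K$ be their union.

The deck group embeds in $\mathbb R$ through $\lambda$, and only finitely many of its elements move a point of $K$ into $K$. So there is $\eta>0$ such that
$$|f(z)-f(z')|\ge10\eta\quad\text{for distinct }z,z'\in K\text{ over the same point of }\Sigma.\tag{4.1}$$
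Choose a letter $a=a_i^{\pm1}$ with $\lambda_0=\lambda(a)>0$, and put $Y=\pm Y_i$ accordingly. Choose integers $J$ and $M$ with
$$J\eta\ge2\lambda_0,\qquad M\lambda_0>2\max_K|f|+10\eta .$$

Call a path *standard* if it is an initial segment of some $d_j$, possibly followed by an arc of length at most $\frac34$ in a circle $(\mathbb R/\mathbb Z)\times\{\varsigma\}$ of $\mathcal A_j$. Choose a neighbourhood $V$ of $x$, relatively compact in the image of a Darboux parametrization $\kappa$ (any local parametrization in case (V)). By (1.1), we can take $V$ so small that
$$|h(T(c)x')-h(x')-t_\nu f(z)|<\eta t_\nu\tag{4.2}$$
for all $x'\in V$ and all standard paths $c$, where $z$ is the end point of $c$. We also require $|Yh-\lambda_0|<\min\{\lambda_0/2,\ \eta/(2JM)\}$ on $V$.

Finally, choose a smaller neighbourhood $V'$ of $x$ and an open interval of *admissible levels* $\ell>\sup_{V'}h$. We require that the $Y$-trajectories from $V'$ cross all these levels within time $1$, while staying in a compact subset of $V$.

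Cover $O_0$ by finitely many sets $V'$, which we call *pieces*. For each piece and each residue of $\nu$ modulo $4$, choose an admissible level $\ell$. Make all these levels distinct, also from those chosen for smaller $N$.

*Step 2: slabs and charts.* For each piece, and $0\le l\le J$, put
$$\ell_l=\ell+t_\nu\, l(M\lambda_0+\eta),\qquad W_l=\{x'\in V:|h(x')-\ell_l|<3\eta t_\nu\}.$$
Consider the charts $\psi_e(\cdot)=\kappa(\delta_s(e\,\cdot))$, with $s=t_\nu^2$ and $e\in\mathcal L$, whose images lie in one of the slabs $W_l$. Their images have diameter $O(t_\nu^2)$, and their inverses have first derivatives $O(t_\nu^{-4})$.

We claim that, at $t=t_\nu$, every point of $B$ is carried into one of the sets $\psi_e(\frac12U)$ by a word of length $O(1/t_\nu)$, with a constant independent of $N$.

First carry the point into some piece $V'$. Then apply $T(a)$ until $h$ first reaches or exceeds $\ell$. At that moment $h\le\ell+2\lambda_0t_\nu$, so $|h-\ell-l\eta t_\nu|\le\eta t_\nu/2$ for some $l\le J$. After $lM$ further applications of $T(a)$ we have $|h-\ell_l|<2\eta t_\nu$, and the point still lies in a fixed compact subset of $V$. It belongs to $\psi_e(\frac12U)$ for some $e\in\mathcal L$, and the whole image of $\psi_e$ lies in $W_l$. This proves the claim.

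*Step 3: the twisting forms.* For $j=(i,\text{colour})$, let $Z_{j,l}$ be the sum of the sections $\psi_{e*}Z_i$ over the charts of that colour in $W_l$.

For $(\vartheta,\varsigma)\in[-\frac34,\frac34]\times[0,1]$, transport $Z_{j,l}$ along the corresponding standard path into $\mathcal A_j$. The result is parallel in $\vartheta$. The paths to $(\vartheta,\varsigma)$ and $(\vartheta-1,\varsigma)$ differ by a loop in $\pi_N$, so (1.2) applies to them. Glue the two determinations by a partition of unity in $\vartheta$, leaving the region $|\vartheta|\le\frac14$ unchanged. This gives a function $\hat Z_{j,l}:\mathcal A_j\to\mathfrak g$.

Fix $\varrho\in C_c^\infty(0,1)$ with integral $1$. Push the forms $\hat Z_{j,l}\,\varrho(\varsigma)\,d\varsigma$ down to $\Sigma$ by summing over the sheets. Let $\Xi^\nu$ be their sum over all $j$, $l$ and pieces. Only the covariant derivative in $\vartheta$ enters $d_{A^0}\Xi^\nu$. Therefore
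$$\|\Xi^\nu\|_k\le C_{N,k}\,t_\nu^{-c_k},\qquad\|d_{A^0}\Xi^\nu\|_k\le C_{N,k}\,t_\nu^{N-c_k}.\tag{4.3}$$
The exponents $c_k$ come from the scale $s=t_\nu^2$, and do not depend on $N$. By (4.2),
$$\operatorname{supp}\hat Z_{j,l}(z)\subset\{|h-\ell_l-t_\nu f(z)|<4\eta t_\nu\}.\tag{4.4}$$
By (4.1) and the choice of $M$, these bands are pairwise disjoint as $l$ varies and $z$ runs over the points of $K$ above a given point of $\Sigma$. Bands belonging to distinct levels $\ell$ are disjoint as well, since each lies within $O(t_\nu)$ of its level.

*Step 4: letting $N$ grow.* Let $N=N(\nu)$ increase to infinity by unit steps, so slowly that:

- all the largeness conditions on $\nu$ hold, including disjointness of the bands for consecutive values of $N$;
- all constants in this proof which depend on $N$, and on an order of differentiation $k\le N$, are at most $t_\nu^{-1/2}$.

These constants include those in $\|F(A^0)\|_k\le C_{N,k}t_\nu^N$. Put $\Lambda_\nu=\lceil t_\nu^{-\sqrt N}\rceil$. Then any fixed power of $1/t_\nu$ is moderate, and $t_\nu^{N-c}$ is negligible for every fixed $c$.

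Let $\zeta_\nu(t)$ be equal to $1$ on $I_\nu$ and supported in $(t_{\nu+2},t_{\nu-2})$, with rescaled derivatives bounded in $\nu$. Define
$$\xi=\sum_\nu\zeta_\nu\Lambda_\nu^{-1}\Xi^\nu,\qquad A=A^0+\xi .$$
By (4.3), $\xi$ vanishes to infinite order at $t=0$. In particular $\|A\|_k=O(t_\nu)$.

At most four consecutive indices $\nu$ contribute for each $t$. So, over each point of $\Sigma$, the form $\xi$ is a sum of covectors tensored with elements of $\mathfrak g$ having pairwise disjoint supports. Hence $[\xi,\xi]=0$, and $F(A)=F(A^0)+d_{A^0}\xi$ is negligible.

*Step 5: the holonomy.* We claim that for $t\in I_\nu$
$$T_A(d_j)=T(d_j)\circ\exp(\Lambda^{-1}X_{Z_{j,l}})\qquad\text{on }W_l,\tag{4.5}$$
where $d_j$ is identified with its projection to $\Sigma$.

Let $k(\sigma)$ be the integral of $\varrho\,d\varsigma$ along $d_j|_{[0,\sigma]}$. For $x'\in W_l$, consider the curve
$$\sigma\longmapsto T(d_j|_{[0,\sigma]})\big(\exp(k(\sigma)\Lambda^{-1}X_{Z_{j,l}})x'\big).$$
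The inner point stays in $W_l$. By (4.2), the curve stays in the band (4.4) belonging to $l$ and $z=d_j(\sigma)$. The only summand of $\xi$ which can be non-zero there is $\Lambda^{-1}\hat Z_{j,l}(z)\varrho\,d\varsigma$. So the curve solves the transport equation of $A$, which proves (4.5).

By (1.2), $T(d_j)-\mathrm{id}$ is negligible. Replacing $d_j$ by a homotopic word changes $T_A(d_j)$ negligibly. Thus condition (3) of Definition 3.2 holds for every chart $\psi_e$.

Finally, take a partition of unity $\{\chi_\beta\}$ with $O(t_\nu^{-5n})$ members, supports of diameter at most $t_\nu^5$, and $C^k$ norms $O(t_\nu^{-5k})$. Apply the claim of Step 2 to one point of $\operatorname{supp}\chi_\beta$. This gives a word $w_\beta$ and a chart $\psi_\beta$. Now change the point within the support, replace $t_\nu$ by any $t\in I_\nu$, and replace $A^0$ by $A$. By Lemma A.1 the image moves by $O(t_\nu^5)$, hence by $o(1)$ in the chart. So conditions (1) and (2) hold too. ∎

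## 5. From formal to smooth deformations: the proofs

*Proof of Theorem 2.2.* By Borel's lemma, the formal deformation $\hat A$ is the Taylor series of a smooth family $A^0_t$. Propositions 4.3 and 3.4 give the required family for $t\ge0$. Applying them to $\hat A(-t)$ gives it for $t\le0$. The two halves have the same Taylor series at $0$, so they join smoothly. ∎

*Proof of Corollary 2.3.* Combine Propositions 1.1 and 1.2 with Theorem 2.2. ∎

*Proof of Corollary 2.5.* Let $\omega_i$ be closed real $1$-forms with $\int_{a_j}\omega_i=\delta_{ij}$, and put $\alpha=\sum\omega_i\otimes u_i$. Then $\alpha$ is leaf-opening, and $\operatorname{Kr}(\alpha)=\pm2\sum[u_i,u_{g+i}]=0$. Proposition 1.2 and Theorem 2.2 give a smooth deformation tangent to $\alpha$. Let $\rho_t$ be its holonomy. ∎

*Proof of Theorem 2.4.* Pulling back multiplies $\operatorname{Kr}(\alpha)$ by the degree, so the condition is necessary.

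Conversely, suppose $\operatorname{Kr}(\alpha)=0$. Fix finitely many charts $\psi_\beta$ such that the sets $\psi_\beta(\frac12U)$ cover $B$, and a subordinate partition of unity $\{\chi_\beta\}$. Let $q$ be the number of triples $(\beta,i,\bar\nu)$ with $1\le i\le m$ and $\bar\nu\in\mathbb Z/4$, and put $d_0=q+3$. Then $\Sigma'$ has genus at least $q+2g$.

Remove a disc from $\Sigma'$, and apply $2g$ times the cutting argument from the proof of Lemma 4.1. This gives a subsurface $Y\subset\Sigma'$, of genus $q$ and with one boundary circle, on which all classes pulled back from $H^1(\Sigma;\mathbb Z)$ vanish.

Let $p:\Sigma'\to\Sigma''$ be a smooth map of degree one which collapses $Y$ to a point. The pull-back of $\alpha$ has the form $p^*\alpha''+df$, with $\alpha''$ closed and $\operatorname{Kr}(\alpha'')=0$. Apply Proposition 1.2 and Borel's lemma on $\Sigma''$, and pull back by $p$. We obtain a family $A^0_t$ on $\Sigma'$ which vanishes on $Y$, has linear term $p^*\alpha''$, and has curvature $O(t^\infty)$.

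Put the base point in $Y$. Choose disjoint annuli $\mathcal A_{\beta,i,\bar\nu}$ in $Y$, and loops in $Y$ each of which crosses exactly one annulus, once. Let $\Xi^\nu$ be equal to $\psi_{\beta*}Z_i\,\varrho(\varsigma)\,d\varsigma$ on each $\mathcal A_{\beta,i,\bar\nu}$ with $\bar\nu\equiv\nu$, and to zero elsewhere. Define $\Lambda_\nu$ and $\xi$ as in Step 4 of the proof of Proposition 4.3.

Then $F(A^0+\xi)=F(A^0)$ is negligible. For $t\in I_\nu$ and $\bar\nu\equiv\nu$, the loop crossing $\mathcal A_{\beta,i,\bar\nu}$ has holonomy $\exp(\Lambda^{-1}X_{\psi_{\beta*}Z_i})$. So $A^0+\xi$ is absorbing, with empty words $w_\beta$. Proposition 3.4, used on both sides of $t=0$, gives a smooth deformation tangent to $p^*\alpha''$.

It remains to add $df$ to the linear term. This is done by the gauge flow $\partial_\sigma A=d_A(tf)$, which is a linear transport equation and preserves flatness. ∎

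## Appendix A. Auxiliary material

Here we prove the three analytic lemmas used in Section 3. We use freely the interpolation inequalities for $C^k$ norms, and the resulting estimates for products, compositions and inverses [Hö, Appendix A].

### A.1. Long compositions

Maps in the next lemma may depend on parameters. They are maps of $B$, or maps of $\mathbb R^n$ whose compositions are considered on a fixed ball.

**Lemma A.1.** *Let $\phi=(\mathrm{id}+f_l)\circ\dots\circ(\mathrm{id}+f_1)$, with each $f_i$ small in $C^1$. Define $\phi'$ similarly from maps $f_i'$.*

1. *If $\sum\|f_i\|_1\le K$, then $\|\phi^{\pm1}\|_k\le C_{k,K}\big(1+\sum\|f_i\|_k\big)$.*
2. *If $\sum(\|f_i\|_{k+1}+\|f_i'\|_{k+1})\le K$, then $\|\phi-\phi'\|_k\le C_{k,K}\sum\|f_i-f_i'\|_k$.*

*The constants do not depend on $l$. The same estimates hold for flows, with integrals in place of sums.*

*Proof.* The partial compositions $\phi_j$ and their inverses are bounded in $C^1$. The composition estimate then gives
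$$\|\phi_{j}\|_k\le(1+C\|f_j\|_1)\|\phi_{j-1}\|_k+C\|f_j\|_k .$$
Under the hypothesis of (2), it also gives
$$\|\phi_j-\phi_j'\|_k\le(1+C\|f_j\|_{k+1})\|\phi_{j-1}-\phi'_{j-1}\|_k+C\|f_j-f_j'\|_k .$$
Now apply Gronwall's inequality, and the estimate for inverses. ∎

### A.2. Proof of Lemma 3.1

*Step 1: maps which lower frequencies.* Let $x\in\overline U$ and let $\xi$ be a unit covector. There is an affine map $\phi^0=\exp X_Z$ with $\phi^0(x)=0$, whose linear part $\mathsf A$ satisfies $|\xi\circ\mathsf A^{-1}|<\frac14$.

- In case (V), take a homothety of ratio $5$.
- In case (S), take $\mathsf A$ symmetric and symplectic, with eigenvalues $5^{\pm1}$ and with $\xi$ in the expanding eigenspace.
- In case (C), take $\delta_s$ composed with left translation by $x^{-1}$, for large $s$.

In each case $\phi^0$ has a fixed point, and is conjugate by a translation to the time-one map of a linear flow.

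By compactness, we find finitely many operators
$$E_iu=\tilde\chi_i\,c_i(D)(\chi_iu),\qquad\text{with }\textstyle\sum_iE_i=1\text{ on }\mathfrak g_U,$$
and corresponding affine maps $\phi_i^0$. Here $\chi_i$ runs over a partition of unity near $\overline U$, and $\tilde\chi_i$ is a cut-off equal to $1$ on its support. For each member of the partition, $c_i$ runs over the characteristic functions of a partition of frequency space into symmetric cones. We arrange that
$$\operatorname{supp}\tilde\chi_i\subset2U,\qquad\phi_i^0(\operatorname{supp}\tilde\chi_i)\subset\tfrac12U,\qquad|\xi\circ\mathsf A_i^{-1}|\le\tfrac14|\xi|\ \text{ on the $i$-th cone}.$$
Cut off the generators $Z_i$ outside a ball containing the trajectories issuing from $2\overline U$, up to time $1$. This determines $U'$.

For $\phi$ near $\phi^0$, the operator
$$P_0=\sum\phi_{i*}E_i=1-\sum(1-\phi_{i*})E_i$$
preserves $\mathfrak g_U$.

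Put $|u|_s=\|D^su\|_{L^2}$, using the Hilbert–Schmidt norm on tensors. On $\mathfrak g_U$ this is equivalent to the $H^s$ norm. Let $w=c_i(D)(\chi_iu)$. Up to factors bounded independently of $s$, the top order term of $D^s(\phi_{i*}E_iu)$ is $D^sw$ with $D\phi_i^{-1}$ inserted in every slot.

Write $D\phi_i^{-1}=\mathsf A_i^{-1}+\epsilon(x)$ with $|\epsilon|\le\frac14$, and expand by multilinearity. Each $\epsilon$ contributes a factor $\frac14$ pointwise. Each $\mathsf A_i^{-1}$ contributes a factor $\frac14$ by Plancherel's theorem. Hence
$$|P_0u|_s\le C2^{-s}|u|_s+C_s\sum_{j<s}\|\phi\|_{s-j+1}|u|_j,\tag{A.1}$$
with $C$ independent of $s$. Fix $s_0$ with $C2^{-s_0}\le\frac18$.

*Step 2: low frequencies.* By Rellich's theorem and (A.1), there is a finite rank projection $\Pi$ of $\mathfrak g_U$, orthogonal for $|\cdot|_{s_0}$, such that $P_0(1-\Pi)$ has norm at most $\frac14$ for all $\phi$ near $\phi^0$ in $C^{s_0+1}$.

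Consider the sections $(1-(\exp X_Z)_*)v$, with $Z$ and $v$ compactly supported in $U$. We claim that the $H^{s_0}$ closure of their span contains every element of $\mathfrak g_U$ with compact support in $U$.

Indeed, a distribution on $U$ annihilating these sections annihilates all brackets $[Z,v]$ with $v$ compactly supported. Taking for $Z$ the generators of left translations shows that the distribution is constant. In cases (C) and (V), the generator of the dilations then shows that it is zero. In case (S), a constant annihilates $\mathfrak g_U$. The claim follows from the Hahn–Banach theorem.

We can therefore add finitely many sections $Z_i$, and rank one operators $E_i$, continuous for $|\cdot|_{s_0}$ and with smooth range supported in $U$, such that
$$P_0\Pi-\sum_{\text{new }i}(1-\phi_{i*})E_i$$
has norm less than $\frac14$ at $\phi_i=\exp X_{Z_i}$. The same bound holds for nearby $\phi$, since only finitely many smooth sections are involved.

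Now put $P=1-\sum(1-\phi_{i*})E_i$, summed over all indices. It preserves $\mathfrak g_U$. With $r_1=s_0+2$, for $\phi$ near $(\exp X_{Z_i})$ in $C^{r_1}$ and all $s\ge s_0$,
$$|Pu|_s\le\tfrac12|u|_s+C_s\sum_{s_0\le j<s}\|\phi\|_{s-j+r_1}|u|_j .\tag{A.2}$$

*Step 3: the solution.* The series $v=\sum_{l\ge0}P^lu$ converges for $|\cdot|_{s_0}$, and $u_i=E_iv$ solves the equation. It remains to estimate the derivatives of $v$.

By the chain rule, $|\partial_p^a(Pv)-P\partial_p^av|_s$ is bounded by a sum of terms
$$C\|\phi\|_{a+s-a'-j+r_1}\,|\partial_p^{a'}v|_j,\qquad a'<a,\quad j\ge s_0,\quad a'+j\le a+s .$$
Apply this and (A.2) to the partial sums, which satisfy $v_{l+1}=u+Pv_l$. Argue by induction on $a+s$, and then on $a$, using $\|\phi\|_{i+r_1}\|\phi\|_{j+r_1}\le C\|\phi\|_{i+j+r_1}$. Uniformly in $l$, we get
$$|\partial_p^av_l|_s\le C\sum_{j=s_0}^{a+s}\|\phi\|_{a+s-j+r_1}\|u\|_j\le C\big(\|u\|_{a+s}+\|\phi\|_{a+s+r_1}\|u\|_{s_0}\big).$$
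So $v$ is smooth. Each $E_i$ is bounded on $H^s$ for $s\ge s_0$, and Sobolev's embedding theorem gives the stated estimate for a suitable $r_0$. ∎

### A.3. The Newton iteration

Let $\mathcal E^1$ and $\mathcal E^2$ be the spaces of smooth maps from $[0,1]$ to $\Omega^1$ and to $\Omega^2_0$ which vanish to infinite order at both ends. An operator $R(b)$ as in Proposition 3.3 commutes with multiplication by functions of the parameter, so it maps $\mathcal E^2$ to $\mathcal E^1$.

The space $\mathcal E^1$ has smoothing operators $S_\theta$, with
$$\|S_\theta u\|_k\le C\theta^{k-j}\|u\|_j,\qquad\|(1-S_\theta)u\|_j\le C\theta^{j-k}\|u\|_k\qquad(j\le k).$$
They are built from partitions of unity and convolutions. Near the ends of $[0,1]$ one uses Schwartz kernels supported on a half-line, with integral one and vanishing higher moments (compare [Ha, II.1.3]). The following is a version of Moser's scheme.

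**Lemma A.2.** *Let $A=A^\nu$ be families of connections on $[0,1]$, bounded in every $C^k$, for which the conclusion of Proposition 3.3 holds. Let $\gamma=\gamma^\nu\in\mathcal E^2$ be negligible. Then, for large $\nu$, the equation $d_Ab+\frac12[b,b]=\gamma$ has a negligible solution $b\in\mathcal E^1$.*

*Proof.* Put $\theta_i=\Lambda^{(3/2)^i}$ and $b_0=0$. Define
$$e_i=\gamma-d_Ab_i-\tfrac12[b_i,b_i],\qquad w_i=R(b_i)e_i,\qquad b_{i+1}=b_i+S_{\theta_i}w_i .$$
Then
$$e_{i+1}=d_{A+b_i}(1-S_{\theta_i})w_i-\tfrac12[S_{\theta_i}w_i,S_{\theta_i}w_i].\tag{A.3}$$

Suppose that $\|b_j\|_{r+1}\le\Lambda^{-a}$ for all $j\le i$. By (3.1), $\|w_j\|_k\le C_k\Lambda^a(1+\|b_j\|_{k+r+1})$. Therefore, for $k\ge r+1$,
$$1+\|b_{j+1}\|_k\le C_k\theta_j^{a+r+1}(1+\|b_j\|_k).$$
Since $\prod_{j<i}\theta_j\le\theta_i^2$ and $C_k^i\le C_k'\theta_i$, it follows that
$$\|w_i\|_k\le C_k\theta_i^c\quad\text{for all }k,\qquad c=3(a+r+1).\tag{A.4}$$
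We also have $\|w_i\|_0\le C\Lambda^a\|e_i\|_r$.

Fix $\mu\ge4c$. Using (A.4) with $k$ large, (A.3) gives
$$\|e_{i+1}\|_r\le C_\mu\theta_i^{-2\mu}+C\theta_i^c\|e_i\|_r^2 .$$
For $\nu$ large in terms of $\mu$, we have $\|e_0\|_r\le\theta_0^{-\mu}$, and $\|e_i\|_r\le\theta_i^{-\mu}$ implies $\|e_{i+1}\|_r\le\theta_{i+1}^{-\mu}$. Interpolation then gives
$$\|w_i\|_k\le C_k\|w_i\|_0^{1/2}\|w_i\|_{2k}^{1/2}\le C_k\theta_i^{-\mu/4}.$$
Since $\mu/4>a$, the bound $\|b_{i+1}\|_{r+1}\le\Lambda^{-a}$ follows for large $\nu$, and the induction continues.

Thus $b_i$ converges in every $C^k$ to a solution $b$ with $\|b\|_k\le C_k\Lambda^{-\mu/4}$. The iteration does not depend on $\mu$, so $b$ is negligible. ∎
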